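\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip.14cm}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{On gelation and time averages for the Smoluchowski equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier \cite{f} proved that all the weak solutions to the Smoluchowski equation lose mass before an explicit
time, under an integral condition involving only the values of the kernel near the diagonal.
We give a simpler proof, with the same assumptions and the same constant. It consists in integrating one linear
inequality, satisfied by the tail of the time-averaged solution. By a separate argument,
we also improve the bound on the gelation time.
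\end{abstract}

\maketitle

\section{Introduction}

Consider a large population of particles in which each pair, with masses $x$ and $y$, merges at rate $K(x,y)$.
In the model of Smoluchowski \cite{s}, the mass distribution $f_t$ solves
\begin{equation}\label{ce}
\partial_t f_t(x)=\frac{1}{2} \int_0^x K(y,x-y) f_t(y)f_t(x-y)\dd y
- f_t(x) \int_0^\infty K(x,y)f_t(y)\dd y .
\end{equation}
General accounts are given by Aldous \cite{a} and Banasiak-Lamb-Lauren\c cot \cite{bll}.
Although each merger preserves mass, a fast-growing kernel may send part of the mass to infinity in finite time.
One then speaks of \textit{gelation}.

\vip

For kernels such as $(xy)^{\gamma/2}$ with $\gamma>1$, Jeon \cite{j} constructed gelling solutions, and
Escobedo-Mischler-Perthame \cite{emp} showed that all solutions gel. Lauren\c cot \cite{l} extended their method to
logarithmic corrections of the case $\gamma=1$. Andreis-Iyer-Magnanini \cite{aim} found, for the stochastic model, that
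mergers of particles with comparable masses suffice. Fournier \cite{f} then obtained the criterion
stated as Theorem \ref{mr} below. It covers the continuous kernels that are homogeneous of degree $\gamma>1$ with
$K(1,1)>0$, as well as $(x\land y)\log^{2+\e}(e+x\land y)$ with $\e>0$. His proof is the simplest we know of,
and was recently transposed to a discrete model by Ali \cite{ali}.

\vip

That proof starts, like \cite{emp}, from the test function $x\land a$. This bounds the time integral of the
\textit{square} of the concentration in a window $[a,ra]$. Four steps follow. The bounds are combined, with a
well-chosen weight, into a quadratic estimate in time and mass. The windows are related to the mass, by measuring the
set of those that contain a given point. The weight is removed by a weighted Cauchy-Schwarz inequality in $a$.
Finally, an $L^2$ estimate in time is deduced for the mass in excess of a fixed level.

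\vip

We keep the starting point of \cite{emp,f}, and the observation of \cite{f} that this excess cannot drop below its
initial value before gelation, but we do without these four steps. We get rid of the square at once, by averaging
in time. The tail $N$ of the solution averaged over $[0,t]$ then satisfies
$$
N(a)\leq N(ra)+t^{-1/2}g(a),
$$
where $g$ is explicit, and the criterion of \cite{f} says precisely that $g$ is integrable.
Integrating in $a$ gives the theorem, with its constant. There is no weight to find.

\vip

Window estimates of this kind have been used for other purposes: see Ferreira-Lukkarinen-Nota-Vel\'azquez \cite{flnv}
for stationary solutions with a source, and Ferreira-Vuoksenmaa \cite{fv} for a time-integrated version,
with non-gelling kernels and a flux of mass from zero. Our proof is also in line with the physical criterion of
Connaughton-Rajesh-Zaboronski \cite{crz}, according to which gelation occurs when the constant flux profile
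$x^{-(3+\gamma)/2}$ has finite mass at infinity.

\vip

The whole proof is in Section \ref{smain}. Section \ref{stime} is an independent complement, in which
a less elementary argument yields a smaller bound on the gelation time.

\section{Main result and proof}\label{smain}

Throughout, the kernel $K:(0,\infty)^2\to\rr_+$ is symmetric and measurable, and
$M_1(f)=\int_0^\infty x f(\dd x)$ is the mass of a nonnegative measure $f$.
Solutions are understood as in \cite{f}.

\begin{defi}\label{dwe}
A weak solution to \eqref{ce} is a measurable family $(f_t)_{t\geq 0}$ of nonnegative measures on $(0,\infty)$
such that, for every $t\geq 0$ and every bounded measurable $\psi:(0,\infty)\to\rr_+$,
\begin{gather}
\int_0^t \int_0^\infty \int_0^\infty K(x,y) f_s(\dd y)f_s(\dd x) \dd s <\infty, \label{cond}\\
\int_0^\infty \psi \,\dd f_t = \int_0^\infty \psi \,\dd f_0+ \frac12
\int_0^t \int_0^\infty\int_0^\infty \Delta_\psi(x,y)K(x,y) f_s(\dd y)f_s(\dd x) \dd s, \label{we}
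\end{gather}
with the notation $\Delta_\psi(x,y)=\psi(x+y)-\psi(x)-\psi(y)$.
\end{defi}

The following statement is the main theorem of \cite{f}. We agree that $0^{-1/2}=\infty$.

\begin{thm}\label{mr}
Let $x_0>0$ and $r>1$. Set $H(a)=a \inf\{K(x,y) : x,y\in [a,r a]\}$ and suppose that
\begin{equation}\label{c2}
\kappa:=\int_{x_0}^\infty [H(a)]^{-1/2}\dd a <\infty .
\end{equation}
If $(f_t)_{t\geq 0}$ is a weak solution to \eqref{ce} such that $M_1(f_0)<\infty$ and $f_0((x_0,\infty))>0$, then
$$
T_{gel}:=\inf\{t\geq0 : M_1(f_t)<M_1(f_0)\} \leq 2 \kappa^2 \Big(\frac r{r-1}\Big)^2
\frac{M_1(f_0)}{[\int_{x_0}^\infty (x-x_0)f_0(\dd x)]^2}.
$$
\end{thm}

\begin{proof}
Put $M=M_1(f_0)$ and $B=\int_{x_0}^\infty (x-x_0)f_0(\dd x)>0$. For $a>0$ and $\psi(x)=x\land a$, the function
$\Delta_\psi K$ is nonpositive, and equals $-aK\leq -H(a)$ on $[a,ra]^2$. So by \eqref{we}, for all $t\geq 0$,
\begin{equation}\label{key}
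\int_0^\infty (x\land a)f_t(\dd x)+\frac{H(a)}2\int_0^t [f_s([a,ra])]^2\dd s
\leq \int_0^\infty (x\land a)f_0(\dd x)\leq M.
\end{equation}

Let $0<t<T_{gel}$ and consider the averaged tail $N(a)=\frac1t\int_0^t f_s((a,\infty))\dd s$.
By the Jensen inequality in time and \eqref{key},
$$
N(a)\leq N(ra)+\Big(\frac1t\int_0^t [f_s([a,ra])]^2\dd s\Big)^{1/2}\leq N(ra)+\sqrt{2M/t}\;[H(a)]^{-1/2}.
$$
We integrate over $a>x_0$. Setting $I=\int_{x_0}^\infty N(a)\dd a$ and noting that
$\int_{x_0}^\infty N(ra)\dd a=\frac1r\int_{rx_0}^\infty N(a)\dd a\leq I/r$, we get
\begin{equation}\label{abs}
I\leq I/r+\kappa\sqrt{2M/t}.
\end{equation}

Now $I$ is the average over $s\in[0,t]$ of
$$
\int_{x_0}^\infty f_s((a,\infty))\dd a=M_1(f_s)-\int_0^\infty (x\land x_0)f_s(\dd x).
$$
This quantity is at most $M$ (let $a\to\infty$ in \eqref{key}) and at least $M-\int_0^\infty (x\land x_0)f_0(\dd x)=B$
(use $s<T_{gel}$ and \eqref{key} with $a=x_0$). Hence $B\leq I<\infty$, and \eqref{abs} gives
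$(1-\frac1r)B\leq \kappa\sqrt{2M/t}$. In other words, every $t\in(0,T_{gel})$ satisfies
$t\leq 2\kappa^2(\frac r{r-1})^2M/B^2$.
\end{proof}

\section{About the gelation time}\label{stime}

With the above notation, we now show that the factor $M/B^2$ can be lowered to $1/B$. The idea is to cut off the mass at
a level that travels to infinity in finite time. It may be seen as a continuous and deterministic counterpart of the
scale-by-scale arguments of \cite{j,aim}. For kernels of product type, estimates on the decay of the mass
go back to \cite{emp}.

\begin{prop}\label{better}
Suppose \eqref{c2} and set $c=\frac r{r-1}$. Every weak solution to \eqref{ce} with $M_1(f_0)<\infty$ satisfies,
for all $t>0$,
$$
M_1(f_t)\leq \int_0^\infty (x\land x_0)f_0(\dd x)+\frac{2c^2\kappa^2}{t}.
$$
In particular, $T_{gel}\leq 2c^2\kappa^2/\int_{x_0}^\infty (x-x_0)f_0(\dd x)$ if $f_0((x_0,\infty))>0$.
\end{prop}

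\begin{proof}
We write $\langle f,\psi\rangle=\int_0^\infty\psi\,\dd f$ and
$Q_s(\psi)=\frac12\int_0^\infty\int_0^\infty\Delta_\psi K\,\dd f_s\,\dd f_s$. Recall from \eqref{key} that
$M_1(f_s)\leq M_1(f_0)$ for all $s\geq0$, so that all the brackets below are finite.

\vip

{\it Step 1.} For $a>0$, we introduce
$$
p_a(x)=\frac{r-x/a}{r-1}\indiq_{\{a\leq x\leq ra\}}\in[0,1]
\quad\hbox{and}\quad
\psi_a(x)=x\indiq_{\{x<a\}}+a[p_a(x)]^2\leq x\land a.
$$
As $\psi_a(x)/x$ is nonincreasing in $x$, we have $\Delta_{\psi_a}\leq 0$. As $\psi_a$ is nonincreasing on
$[a,\infty)$, we have $\Delta_{\psi_a}(x,y)\leq -\max\{\psi_a(x),\psi_a(y)\}\leq -a\,p_a(x)p_a(y)$
for $x,y\in[a,ra]$. Therefore
\begin{equation}\label{diss}
Q_s(\psi_a)\leq -\frac{H(a)}2\langle f_s,p_a\rangle^2.
\end{equation}
Moreover, $a\mapsto\psi_a(x)$ is continuous and piecewise $C^1$, with derivative
\begin{equation}\label{der}
\theta_a(x):=\frac{r+x/a}{r-1}\,p_a(x)\in[0,2c\,p_a(x)].
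\end{equation}

{\it Step 2.} Fix $t>0$ and set $\tau(a)=\frac t\kappa\int_{x_0}^a[H(u)]^{-1/2}\dd u\in[0,t]$ for $a\geq x_0$.
We check the chain rule
\begin{equation}\label{chain}
\langle f_{\tau(b)},\psi_b\rangle=\langle f_0,\psi_{x_0}\rangle
+\int_{x_0}^b\Big[\langle f_{\tau(a)},\theta_a\rangle+\tau'(a)Q_{\tau(a)}(\psi_a)\Big]\dd a, \qquad b>x_0.
\end{equation}
Since $\tau$ is increasing and absolutely continuous, we may substitute $s=\tau(a)$ in \eqref{we}.
For $u\in[x_0,b]$, this yields
\begin{align*}
\langle f_{\tau(b)},\psi_{x_0}\rangle&=\langle f_0,\psi_{x_0}\rangle+\int_{x_0}^b\tau'(a)Q_{\tau(a)}(\psi_{x_0})\dd a,\\
\langle f_{\tau(b)},\theta_u\rangle&=\langle f_{\tau(u)},\theta_u\rangle+\int_u^b\tau'(a)Q_{\tau(a)}(\theta_u)\dd a.
\end{align*}
We integrate the second line over $u\in[x_0,b]$ and add the first one. The Fubini theorem applies, by \eqref{cond} and
since $0\leq\theta_u\leq 2c$. Using $\psi_{x_0}+\int_{x_0}^a\theta_u\dd u=\psi_a$, we obtain \eqref{chain}.

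\vip

{\it Step 3.} Let $Z_a=\langle f_{\tau(a)},p_a\rangle$. By \eqref{diss} and \eqref{der}, for almost every $a$,
the integrand in \eqref{chain} is at most
$$
2cZ_a-\frac t{2\kappa}[H(a)]^{1/2}Z_a^2\leq \frac{2c^2\kappa}t[H(a)]^{-1/2}.
$$
Since $\tau(b)\leq t$ and $\Delta_{\psi_b}\leq 0$, it follows that
$$
\int_{(0,b)}x f_t(\dd x)\leq\langle f_t,\psi_b\rangle\leq\langle f_{\tau(b)},\psi_b\rangle
\leq \int_0^\infty (x\land x_0)f_0(\dd x)+\frac{2c^2\kappa^2}t.
$$
Letting $b\to\infty$ proves the first claim. The right-hand side equals $M-B+2c^2\kappa^2/t$, which is smaller
than $M$ as soon as $t>2c^2\kappa^2/B$. This proves the second one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} D.J. Aldous, Deterministic and stochastic models for coalescence (aggregation and coagulation):
a review of the mean-field theory for probabilists. {\it Bernoulli} 5 (1999), 3--48.

\bibitem{ali} M. Ali, Gelation and positivity of solutions to the discrete Oort-Hulst-Safronov coagulation equation.
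arXiv:2607.26167.

\bibitem{aim} L. Andreis, T. Iyer, E. Magnanini, Gelation in cluster coagulation processes. arXiv:2308.10232.

\bibitem{bll} J. Banasiak, W. Lamb, Ph. Lauren\c cot, {\it Analytic methods for coagulation-fragmentation models},
Volumes I and II. CRC Press, 2019.

\bibitem{crz} C. Connaughton, R. Rajesh, O. Zaboronski, Stationary Kolmogorov solutions of the Smoluchowski
aggregation equation with a source term. {\it Phys. Rev. E} 69 (2004), 061114.

\bibitem{emp} M. Escobedo, S. Mischler, B. Perthame, Gelation in coagulation and fragmentation models.
{\it Comm. Math. Phys.} 231 (2002), 157--188.

\bibitem{flnv} M.A. Ferreira, J. Lukkarinen, A. Nota, J.J.L. Vel\'azquez, Stationary non-equilibrium solutions
for coagulation systems. {\it Arch. Ration. Mech. Anal.} 240 (2021), 809--875.

\bibitem{fv} M.A. Ferreira, A. Vuoksenmaa, Smoluchowski coagulation equation with a flux of dust particles.
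arXiv:2412.07745.

\bibitem{f} N. Fournier, On gelation for the Smoluchowski coagulation equation.
{\it C. R. Math.} 363 (2025), 583--591. arXiv:2501.03867.

\bibitem{j} I. Jeon, Existence of gelling solutions for coagulation-fragmentation equations.
{\it Comm. Math. Phys.} 194 (1998), 541--567.

\bibitem{l} Ph. Lauren\c cot, Weak compactness techniques and coagulation equations. In {\it Evolutionary equations
with applications in natural sciences}, Lecture Notes in Math. 2126, Springer, 2015, 199--253.

\bibitem{s} M. Smoluchowski, Drei Vortr\"age \"uber Diffusion, Brownsche Molekularbewegung und Koagulation von
Kolloidteilchen. {\it Physik. Z.} 17 (1916), 557--571 and 585--599.

\end{thebibliography}

\end{document}
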